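\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fx}{\mathfrak x}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

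\begin{document}
\title{Spherical overgroups of subgroups of bounded complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every connected subgroup of complexity $c$ of a complex reductive group is the inverse image of a subgroup under a homomorphism from a spherical subgroup onto a group with boundedly many composition factors. The bound is a polynomial in $c$ and does not depend on the ambient group. In particular, every connected solvable subgroup of complexity $c$ has bounded codimension in a spherical subgroup.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected reductive complex algebraic group and $H$ a closed subgroup. The {\em complexity} of $G/H$, introduced by D.~Luna and Th.~Vust \cite{LV83} and studied by \`E.~Vinberg \cite{Vi86}, is the least codimension of an orbit of a Borel subgroup of $G$. When it is zero, $H$ is called {\em spherical}.

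Spherical subgroups are classified by combinatorial data. Luna formulated this classification and proved it in type $\mathsf A$ \cite{Lu01}. The uniqueness part is due to I.~Losev \cite{Lo09}, and the existence part was completed by P.~Bravi and G.~Pezzini with their study of primitive wonderful varieties \cite{BP16}; see also \cite{CF}.

In positive complexity the subgroups move in continuous families, and the available lists concern special classes. They include the reductive subgroups of complexity one, by D.~Panyushev \cite{Pa92} and by I.~Arzhantsev and O.~Chuvashova \cite{AC04}, and the double flag varieties of complexity one, by E.~Ponomareva \cite{Po13}. We refer to \cite{Ti11} for a survey. We are not aware of a structure theorem covering all subgroups of a given complexity.

In this paper we prove such a theorem. It says that, uniformly in $G$, the spherical subgroups account for all but a bounded part of any connected subgroup of complexity $c$. Precisely, there are connected subgroups
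\[
N\subseteq H\subseteq \wt H,\qquad \text{$\wt H$ spherical in $G$, \ $N$ normal in $\wt H$},
\]
such that the Lie algebra of $\wt H/N$ has at most $f(c)$ composition factors under $H$, where $f$ is a universal polynomial (Theorem~\ref{thm:main}). Thus $H$ is specified by a subgroup from the classification of \cite{Lu01,Lo09,BP16}, a quotient of it of bounded length, and a subgroup of that quotient. The statement is in the spirit of Jordan's theorem on finite linear groups, with the difference that the ambient group does not enter the bound.

If $H$ is solvable, or more generally if its simple factors have bounded rank, then $\wt H/N$ has bounded dimension. For these subgroups the complexity and the least codimension in a spherical subgroup bound each other (Corollary~\ref{cor:dim}). For general $H$ this fails already in complexity one, so length cannot be replaced by dimension in the theorem. There is also a version for arbitrary $G$-varieties (Corollary~\ref{cor:var}).

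We do not obtain a list of the subgroups of given complexity, nor the optimal $f$, which must grow at least linearly.

The proof lowers the complexity one step at a time. The difficulty lies in the classical factors of $G$ of large rank. There we regard the orthogonal of the Lie algebra of $H$ as a space of matrices. We show that, across a subspace of a composition series, this space is concentrated in boundedly many rows and columns, up to a module of bounded length. This allows us to add to $H$ a large rectangle of matrices at bounded cost. From earlier work we use Vinberg's monotonicity theorem \cite{Vi86}, Panyushev's reduction to a Levi subgroup \cite{Pa94}, and H.~Flanders' observation on spaces of matrices of bounded rank \cite{Fl62}. The use of minimal parabolic subgroups follows \cite{Kn95}.

Section~\ref{s:statements} contains the statements and some examples. In Section~\ref{s:reduction} we derive from the complexity several bounds on the modules involved. The spaces of matrices are analyzed in Section~\ref{s:cuts}, the inductive step is carried out in Section~\ref{s:lower}, and the proof is concluded in Section~\ref{s:end}.

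\section{Subgroups of bounded complexity}\label{s:statements}

\subsection{Notations}
The ground field is $\C$, subgroups are closed, and modules are rational and finite dimensional. Lie algebras are denoted by the corresponding gothic letters. We write $H^u$ for the unipotent radical of $H$ and $\ell_H(M)$ for the length of an $H$-module $M$.

If a connected reductive group $K$ acts on an irreducible variety $Y$, then $c_K(Y)$ is the least codimension of an orbit of a Borel subgroup of $K$. We abbreviate $c_G(G/H)$ to $c(G/H)$. It equals $\dim\g/(\h+\fb)$ for a general Borel subalgebra $\fb$ of $\g$, so it does not increase when $H$ is enlarged.

\subsection{Statement of the main result}

\begin{theorem}\label{thm:main}
There is a polynomial $f$ with the following property. Let $G$ be a connected reductive group, $H$ a connected subgroup, and $c=c(G/H)$. Then there exist connected subgroups $N\subseteq H\subseteq\wt H$ of $G$ such that $\wt H$ is spherical, $N$ is normal in $\wt H$, and
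\[
\ell_H(\wt\h/\n)\leq f(c).
\]
\end{theorem}

In particular, every strictly increasing chain of connected subgroups from $H$ to $\wt H$ has at most $f(c)$ steps.

Let $s(H)$ be the largest rank of a simple factor of a Levi subgroup of $H^\circ$, with $s(H)=0$ if $H^\circ$ is solvable.

\begin{corollary}\label{cor:dim}
There is a polynomial $f_1$, independent of $G$ and $H$, such that the subgroups of Theorem~\ref{thm:main} satisfy
\[
c\ \leq\ \dim \wt H/H\ \leq\ \dim\wt H/N\ \leq\ f_1(c)\,(s(H)+1)^2.
\]
\end{corollary}

\begin{corollary}\label{cor:var}
There is a polynomial $f_2$ with the following property. Let $X$ be an irreducible $G$-variety with $c_G(X)=c$, and let $s$ be the value of $s(\cdot)$ on the stabilizer of its geometric generic point. Then there exist an irreducible $G$-variety $X'$, a spherical homogeneous space $Y$ of $G$, and dominant equivariant rational maps $X'\dashrightarrow X$ and $X'\dashrightarrow Y$, with
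\[
\dim X'=\dim X\leq\dim Y+f_2(c)\,(s+1)^2.
\]
\end{corollary}

Throughout the paper a quantity is called {\em bounded} if it is at most the value at $c$ of a polynomial with non-negative coefficients that is independent of $G$ and $H$. When a statement has bounded quantities among its hypotheses, the bound in its conclusion depends polynomially on them and on $c$.

\subsection{Examples}\label{s:examples}
If $G=\SL(2)^c$ and $H$ is trivial, then $c(G/H)=c$ and every spherical subgroup has dimension at least $c$. So $f(c)\geq c$.

The dependence on $s(H)$ in Corollary~\ref{cor:dim} cannot be removed. Let $n\geq2$, let $Q\subset\GL(3n)$ be a parabolic subgroup with Levi subgroup $\GL(n)^3$, and set
\[
H=Q\times\GL(2)\subset G=\GL(3n+2).
\]
The group $K=\GL(n)^3\times\GL(2)$ is a Levi subgroup of $H$ and of a parabolic subgroup of $G$ containing $H$. By Lemma~\ref{lem:levi} below, $c(G/H)=c_K(V)$ with $V=\Hom(\C^2,\C^n)^{\oplus3}$. The general orbits of the upper triangular subgroup of $\GL(n)$ on $\Hom(\C^2,\C^n)$ are parametrized by the kernel of the last row. Hence $c(G/H)=c_{\GL(2)}((\mathbb P^1)^3)=1$. On the other hand, the simple $K$-submodules of $\g/\h$ have dimension $2n$ or $n^2$. Therefore $H$ has codimension at least $2n$ in every spherical subgroup containing it.

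\section{Reduction to linear algebra}\label{s:reduction}

Theorem~\ref{thm:main} is insensitive to isogenies. From now on $G$ is the product of a torus and of simply connected simple groups $G_i$, the subgroup $H$ is connected, and $c=c(G/H)$.

We fix a Levi decomposition $H=KH^u$ and a maximal torus $T$ of $K$. We write $K'$ for the commutator subgroup of $K$, and call {\em factors of $K$} the simple factors of $K'$. An $H$-module has the same length over $H$, over $K$ and over $K'$. We denote by $\ell$ the length of $K'$-modules.

\subsection{Free roots}
For a Borel subalgebra $\fb\subseteq\g$ and a simple root $\alpha$, let $\p_\alpha\supset\fb$ be the corresponding minimal parabolic subalgebra.

\begin{definition}
A simple root $\alpha$ is {\em free} for $H$ if $\h\cap\p_\alpha\subseteq\fb$ for general $\fb$. Equivalently, $\p_\alpha\not\subseteq\h+\fb$ for general $\fb$.
\end{definition}

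\begin{lemma}\label{lem:free}
If $c>0$ then some simple root is free for $H$. If a simple root is free for $H$ and not for a subgroup $H_1\supseteq H$, then $c(G/H_1)<c$.
\end{lemma}

\begin{proof}
If $\alpha$ is not free, then $\h+\fb=\h+\p_\alpha$ for general $\fb$. So the field $\C(G/B)^H$ is algebraic over $\C(G/P_\alpha)^H$. It is then contained in $\C(G/P_\alpha)$, because $G/B\to G/P_\alpha$ is a $\mathbb P^1$-bundle. If this holds for all $\alpha$, every element of $\C(G/B)^H$ is right invariant under all the $P_\alpha$, hence constant, and $c=0$.

If $c(G/H_1)=c$, then $\h+\fb=\h_1+\fb$ for general $\fb$, so $H$ and $H_1$ have the same free roots.
\end{proof}

\subsection{Passing to a Levi subgroup}
Let $P$ be a parabolic subgroup of $G$ with $H\subseteq P$ and $H^u\subseteq P^u$. Let $L$ be a Levi subgroup of $P$ containing $K$, and $B_L$ a Borel subgroup of $L$. Then $\h\cap\p^u=\h^u$. We consider the $K$-module
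\[
V=\p^u/\h^u.
\]
The next lemma is a form of a result of \cite{Pa94}.

\begin{lemma}\label{lem:levi}
The least codimension of a $K$-orbit in $V\times L/B_L$ is $c$. In particular $c_K(V)\leq c$, and $K$ has an orbit of codimension at most $c$ in $L/B_L$.
\end{lemma}

\begin{proof}
The open $P$-orbit of the flag variety of $G$ is $P/B_L$. Its quotient by $H^u$ is $(H^u\backslash P^u)\times L/B_L$ with the diagonal action of $K$, and $H^u\backslash P^u$ is $K$-isomorphic to $V$ (see \cite{Mo96}). This proves the first assertion. If $K(v,y)$ has codimension $c$, then $Ky\subseteq L/B_L$ and $K_yv\subseteq V$ have codimension at most $c$, and $K_y$ is solvable.
\end{proof}

\subsection{Modules of bounded complexity}
We recall Vinberg's theorem \cite{Vi86}, see also \cite{Kn95}. If $Y$ is an irreducible $K$-variety and $B_K$ a Borel subgroup of $K$, then every irreducible closed $B_K$-stable subvariety of $Y$ contains a $B_K$-orbit whose codimension in it is at most $c_K(Y)$.

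\begin{lemma}\label{lem:modules}\
\begin{enumerate}
\item Let $\gamma$ be a simple root of $K$. At most $c+2$ simple summands of $V$, counted with multiplicity, have highest weight not orthogonal to $\gamma$.
\item For every subtorus $T_0\subseteq T$ we have $c_{Z_K(T_0)}(V^{T_0})\leq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v_1,\ldots,v_r$ be highest weight vectors of these summands, and $e_{-\gamma}$ a root vector. The vectors $v_j$ and $e_{-\gamma}v_j$ span a $B_K$-stable subspace of dimension $2r$. On it $T$ acts through a torus of dimension at most $r+1$, and $B_K^u$ through a group of dimension at most one. By Vinberg's theorem, $2r-(r+2)\leq c$.

(2) Let $\tau$ be a general one-parameter subgroup of $T_0$, and choose $B_K\supseteq T$ with roots non-negative on $\tau$. The sum of the weight spaces of $\tau$ in $V$ with non-negative weight is $B_K$-stable. Its projection onto $V^{T_0}$ is equivariant with respect to $B_K\to B_K\cap Z_K(T_0)$. Vinberg's theorem gives the claim.
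\end{proof}

\subsection{Blocks}\label{s:blocks}
We now specify $P$. It is the product of the central torus of $G$ and of parabolic subgroups $P_i\subseteq G_i$. If $G_i$ is exceptional, we take any $P_i$ such that $H$ projects into $P_i$ and $H^u$ into $P_i^u$; it exists by \cite{BT71}.

Let $G_i$ be classical, with natural module $E$. In the {\em linear case} $\g_i=\mathfrak{sl}(E)$. In the {\em bilinear case} $\g_i$ is $\mathfrak{so}(E)$ with $\dim E\geq7$, or $\mathfrak{sp}(E)$ with $\dim E\geq4$. We let $P_i$ be the stabilizer of a maximal flag of $H$-stable subspaces, required to be isotropic in the bilinear case.

Then $H^u$ acts trivially on the successive quotients of the flag. In the bilinear case it also acts trivially on $E_0=A^\perp/A$, where $A$ is the last term. Otherwise $(\h^uE_0)\cap E_0^{H^u}$ would be a non-zero $H$-stable isotropic subspace. So $H^u\subseteq P^u$, as required.

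We split the flag by means of $L$. Every simple $K$-submodule of $E_0$ is non-degenerate, so $E_0$ is an orthogonal sum of such submodules. We obtain a decomposition into simple $K$-modules
\[
E=E_1\oplus\ldots\oplus E_t
\]
such that the subspaces $A_j=E_1\oplus\ldots\oplus E_j$, for $0\leq j\leq t$, form a composition series for $H$. We call the $E_j$ with $j\geq1$ the {\em blocks}.

In the bilinear case $t=2p+q$. For $1\leq j\leq p$ the blocks $E_j$ and $E_{t+1-j}$ are isotropic and dual to each other. The remaining $q$ blocks are called {\em central}, and we identify their orthogonal sum with $E_0$. In the linear case no block is central.

Finally, set $V_i=\p_i^u/(\p_i^u\cap\h)$. It is a $K$-submodule of $V$ and a subquotient of $\End(E)$.

\begin{lemma}\label{lem:blocks}\
\begin{enumerate}
\item There are at most $c+2$ central blocks.
\item There is a bounded integer $d\geq4$ such that, on every block of dimension $n>d$, the image of $K'$ is $\SL(n)$, $\SO(n)$ or $\Sp(n)$.
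\item Each factor of $K$ acts non-trivially on a bounded number of blocks. On each block, a bounded number of factors act non-trivially.
\item A tensor product of at most three modules, each a block or the dual of a block, has bounded length.
\item Each factor of $K$ acts non-trivially on a bounded number of simple summands of $V_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the linear case put $\overline L=\prod_j\GL(E_j)$. In the bilinear case let $\overline L$ be the product of $\GL(E_1),\ldots,\GL(E_p)$ and of $\SO(E_0)$ or $\Sp(E_0)$. The flag variety of $\overline L$ is a factor of $L/B_L$, so it contains an orbit $Ky$ of codimension at most $c$. We deduce:
\begin{itemize}
\item[$(*)$] if a connected reductive subgroup $R\subseteq\overline L$ contains the image of $K$, then $K$ has an orbit of codimension at most $c$ in the flag variety of $R$.
\end{itemize}
Indeed $Ky$ has codimension at most $c$ in $Ry$, and $R_y^\circ$ lies in a Borel subgroup of $R$. Below, products over $j$ run over $1\leq j\leq t$ in the linear case and over $1\leq j\leq p+q$ in the bilinear case.

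(1) Assume $q\geq3$, and write $v_j$ for the components of $v\in E_0$ in the central blocks. In the orthogonal case let $v$ be isotropic. The numbers $(v_j,v_j)$ take arbitrary values with sum zero, so their ratios give $q-2$ algebraically independent $K$-invariant functions on the flag variety of $\overline L$. In the symplectic case use the numbers $(v_j,w_j)$, where $v,w$ span an isotropic plane. Thus $q-2\leq c$.

(2) Let $K_j$ be the image of $K$ in $\GL(E_j)$. Let $R_j$ be the connected isometry group of $E_j$ if this block is central, and $\GL(E_j)$ otherwise. By $(*)$ applied to $\prod_jR_j$, with $n=\dim E_j$, we have
\[
\dim K_j+c\ \geq\ \begin{cases} n(n-1)/2&\text{if $E_j$ is not central,}\\ n(n-2)/4&\text{if $E_j$ is central.}\end{cases}
\]
Assume $n>1$, and suppose that the image of $K'$ is not simple. Then $E_j$ is a tensor product of modules of dimensions $a,b\geq2$, and $\dim K_j\leq a^2+b^2\leq n^2/4+4$. If $E_j$ is central, both tensor factors are self-dual, and $\dim K_j\leq n^2/8+n/4+3$.

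Suppose instead that the image is simple but is not one of the three groups listed. Then $\dim K_j=O(n)$. Indeed, for a classical group of large rank $r$, every non-trivial simple module other than the natural one and its dual has dimension at least $r(r+1)/2$. In all these cases $n$ is bounded.

(3) Let the factor $F$ act non-trivially on $u$ of the blocks $E_j$, with $j$ in the above range. The flag variety of $\prod_jK_j$ maps onto the $u$-th power of the flag variety of $F$, where $K$ acts diagonally through $F$. If the flag variety of $F$ has dimension $e$, then $\dim F\leq3e$. So $(*)$ gives $(u-3)e\leq c$, and $u\leq c+3$. The second assertion follows from (2).

(4) We have $\ell(U\otimes U')\leq\ell(U)\dim U'$ for all $K$-modules $U,U'$. This reduces us to blocks of dimension greater than $d$. A tensor product of at most three natural modules of a classical group, or of their duals, has length at most $15$, and the claim follows from (2).

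(5) If $\rank F\leq d$, apply Lemma~\ref{lem:modules}(1) to each simple root of $F$. If $r=\rank F>d$, then by (2) the $F$-module $E$ is a sum of trivial modules, natural modules and their duals. The highest weights of $F$ in $\End(E)$ then involve only the fundamental weights $\omega_1,\omega_2,\omega_{r-1},\omega_r$. It suffices to apply Lemma~\ref{lem:modules}(1) to four simple roots.
\end{proof}

For a factor $F$ and a $K$-module $U$, write $U=U^F\oplus U_F$, where $U_F$ has no non-zero $F$-invariants. By Lemma~\ref{lem:blocks}(3), $U_F$ has bounded length whenever $U$ is a subquotient of $E$ or of $E^*$.

\section{Cuts and windows}\label{s:cuts}

We fix a classical factor $G_i$ and keep the notations of \S\ref{s:blocks}. Let
\[
\m=(\h\cap\g_i)^\perp\subseteq\g_i\subseteq\End(E)
\]
be the orthogonal in $\g_i$ for the trace form. It is $H$-stable. For subspaces $W,C\subseteq E$, we denote by $\m(W,C)$ the image of $\m$ in $\Hom(W,E/C)$.

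In the bilinear case, where $(u,v)=\varepsilon(v,u)$, define $u\wedge v\in\g_i$ by
\[
(u\wedge v)z=(v,z)u-\varepsilon(u,z)v.
\]
These elements span $\g_i$. For $x,\xi\in\g_i$ we have
\begin{equation}\label{eq:wedge}
[x,u\wedge v]=xu\wedge v+u\wedge xv,\qquad \tr(\xi\circ(u\wedge v))=2(v,\xi u).
\end{equation}

\subsection{Rows and minors}

\begin{definition}
A {\em cut} is a term $A=A_j$ of the composition series which, in the bilinear case, is isotropic or coisotropic.
\end{definition}

Let $A$ be a cut. We identify $E/A$ with the sum $B$ of the blocks not in $A$. The stabilizer $\q$ of $A$ in $\g_i$ is a parabolic subalgebra containing $\p_i$, and $\q^\perp=\q^u$. Hence $\m(A,A)\cong\m/(\m\cap\q)$ is dual to the submodule $\q^u/(\q^u\cap\h)$ of $V_i$.

The length of $\m(A,A)$ need not be bounded. For instance, let $H$ be a Borel subgroup of $\GL(n-1)\subset\SL(n)$, which is spherical. If $A$ is the complement of $\C^{n-1}$ stable under $\GL(n-1)$, then $\m(A,A)$ has length $n-1$. The next lemma shows that only blocks of dimension one can behave in this way.

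\begin{lemma}\label{lem:row}
Let $D$ be a simple $K$-submodule of $A$ of dimension greater than one. Then the image of $\m(A,A)$ in $\Hom(D,B)$ has bounded length. The same holds for its image in $\Hom(A,D)$, if $D$ is a simple quotient of the $K$-module $B$ of dimension greater than one.
\end{lemma}

\begin{proof}
Choose a factor $F$ acting non-trivially on $D$. The module $\Hom(D,B_F)$ has bounded length by Lemma~\ref{lem:blocks}(4). The factor $F$ acts non-trivially on every simple submodule of $\Hom(D,B^F)$, so the image of $\m(A,A)$ there has bounded length by Lemma~\ref{lem:blocks}(5). The second assertion is proved in the same way.
\end{proof}

Choose a basis of $T$-eigenvectors in each non-central block. In the bilinear case choose them so that the bases of dual blocks are dual up to sign, and denote by $a^\vee$ the basis vector paired with $a$. Basis vectors $a_1,\ldots,a_\rho\in A$ and $b_1,\ldots,b_\rho\in B$ determine a minor of size $\rho$ of any element of $\Hom(A,B)$.

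\begin{definition}
This minor is {\em scattered} if, for every factor $F$ of $K$, at most one of the $a_j$ and at most one of the $b_j$ lie in $E_F$.
\end{definition}

In a scattered minor the $a_j$ lie in distinct blocks, because some factor acts non-trivially on any block of dimension greater than one.

\begin{lemma}\label{lem:minor}
The size $\rho$ of a non-zero scattered minor of an element of $\m(A,A)$ is bounded.
\end{lemma}

\begin{proof}
Lift the element to $\xi\in\m$. In the bilinear case we may assume that $A$ is isotropic. Indeed, replacing $A$ by $A^\perp$, the $a_j$ by the $b_j^\vee$ and the $b_j$ by the $a_j^\vee$ transposes the minor, up to sign. We number the $a_j$ in the order of their blocks.

Let $T_0\subseteq T$ be the identity component of the common kernel of the weights of the $a_j$ and the $b_j$. The group $Z_K(T_0)/T_0$ has rank at most $2\rho$, and its roots are rational combinations of these weights. At most two of the weights have non-zero restriction to a given factor of $K$. So the simple factors of $Z_K(T_0)/T_0$ have rank at most $2$, and its Borel subgroups have dimension at most $8\rho$. By Lemma~\ref{lem:modules}(2),
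\[
\dim V^{T_0}\leq c+8\rho.
\]
Put $\fu=(\p_i^u)^{T_0}$. The subalgebra $\fu\cap\h$ has codimension at most $c+8\rho$ in $\fu$. It is isotropic for the alternating form $\omega(x,y)=\tr(\xi[x,y])$ on $\fu$. Therefore
\begin{equation}\label{eq:upper}
\rank\omega\leq 2c+16\rho.
\end{equation}

We now bound this rank from below. Let $U$ be the span of the $a_j$, and $\fx$ the Lie algebra of strictly upper triangular endomorphisms of $U$. We embed $\fx$ in $\fu$ as follows. In the linear case we extend by zero on the other basis vectors. In the bilinear case we identify $\fx$ with the span of the $a_j\wedge a_{j'}^\vee$ for $j<j'$.

In the linear case, let $U'\subseteq E^*$ be spanned by the coordinate functions of the $b_j$, and put $\beta(u,v)=v(\xi u)$. This pairing on $U\times U'$ has rank $\rho$. For $u\in U$, $v\in U'$ and $x\in\fx$ we have $u\otimes v\in\fu$ and
\[
\omega(x,u\otimes v)=\beta(xu,v).
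\]

In the bilinear case, let $U'\subseteq A^\perp$ be spanned by those $b_j^\vee$ that are not in $U$; it is killed by $\fx$. Put $\beta(u,v)=2(v,\xi u)$. This form is symmetric or alternating, and has rank $\rho$ on $U\times(U\oplus U')$. For $u\in U$ and $v\in U\oplus U'$ we have $u\wedge v\in\fu$, since $A\wedge A^\perp\subseteq\q^u$. By \eqref{eq:wedge}, for $x\in\fx$,
\[
\omega(x,u\wedge v)=\beta(xu,v)+\beta(u,xv).
\]

In either case one of the following holds for some $r\geq\rho/2$.
\begin{enumerate}
\item The rank of $\beta$ on $U\times U'$ is $r$. The vectors $xa_j$ range independently over the spans of $a_1,\ldots,a_{j-1}$. The images of these spans in $(U')^*$ take each of the dimensions $0,\ldots,r-1$. So $\rank\omega\geq r(r-1)/2$.
\item We are in the bilinear case, and $\beta|_{U\times U}$ has rank $r$. Let $\overline U$ be the quotient of $U$ by the radical of this form, with the induced flag. Every strictly triangular endomorphism of $\overline U$ lifts to an element of $\fx$ preserving the radical. Those that annihilate the induced form make up a subalgebra of nilpotent elements of $\mathfrak{so}(r)$ or $\mathfrak{sp}(r)$, of dimension at most $r^2/4$. So $\rank\omega\geq r(r-1)/2-r^2/4$.
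\end{enumerate}
Thus $\rank\omega\geq\rho(\rho-4)/16$. Together with \eqref{eq:upper}, this bounds $\rho$.
\end{proof}

\subsection{Compression at a cut}

\begin{proposition}\label{prop:cut}
There is a bounded integer $\kappa\geq1$ with the following property. For every cut $A$ there exist $K$-submodules $W\subseteq A\subseteq C$ such that:
\begin{enumerate}
\item $A/W$ and $C/A$ have dimension at most $\kappa$, and $K'$ acts trivially on them;
\item $\m(W,C)$ has bounded length.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Omega=\m(A,A)$. Choose a scattered minor that does not vanish identically on $\Omega$, of the largest possible size $\rho\geq0$. Consider the factors of $K$ that act non-trivially on the block of one of its $2\rho$ vectors. Let $A^\circ\subseteq A$ and $B^\circ\subseteq B$ be the sums of the non-central blocks on which all these factors act trivially. By Lemmas~\ref{lem:blocks} and~\ref{lem:minor}, $A/A^\circ$ and $B/B^\circ$ have bounded length.

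If we border the chosen minor with a new basis vector of $A^\circ$ and a new basis vector of $B^\circ$, we get a larger scattered minor, which vanishes on $\Omega$. Hence every element of the projection $\Omega^\circ$ of $\Omega$ to $\Hom(A^\circ,B^\circ)$ has rank at most $\rho$.

For a subspace $U\subseteq A^\circ$ put
\[
\delta(U)=\dim A^\circ/U+\dim\Omega^\circ U,
\]
where $\Omega^\circ U$ is the span of all images of $U$. Let $\xi_0\in\Omega^\circ$ have maximal rank. As in \cite{Fl62}, every $\xi\in\Omega^\circ$ maps $\ker\xi_0$ into the image of $\xi_0$, since otherwise a general combination of $\xi_0$ and $\xi$ would have larger rank. So the minimum of $\delta$ is at most $2\rho$. Moreover,
\[
\delta(U_1+U_2)+\delta(U_1\cap U_2)\leq\delta(U_1)+\delta(U_2).
\]
Therefore there is a largest subspace $A'$ minimizing $\delta$, and it is $K$-stable. Let $B'$ be the sum of $\Omega^\circ A'$ and of the blocks of $B$ not in $B^\circ$. Then $\Omega A'\subseteq B'$, and $A/A'$ and $B'$ have bounded length.

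Choose decompositions of $K$-modules
\[
A=A'\oplus D\oplus R,\qquad B=D'\oplus S\oplus B'',\qquad B'=D'\oplus S,
\]
where $K'$ acts trivially on $R$ and $S$ and has no non-zero invariants in $D$ and $D'$. Put $W=A'\oplus D$ and $C=A\oplus S$. The dimensions of $R$ and $S$ equal their lengths, which proves (1).

An element of $\Omega$ whose image in $\Hom(D,B)\oplus\Hom(A,D')$ is zero maps $W$ into $S$. So (2) follows from Lemma~\ref{lem:row}.
\end{proof}

\subsection{From $K$-stable to $H$-stable subspaces}
To construct subgroups normalized by $H$, we need $W$ and $C$ to be $H$-stable.

\begin{lemma}\label{lem:stable}
Let $X$ and $Y$ be $H$-modules, both subquotients of $E$ or both subquotients of $E^*$, and let $\Omega\subseteq\Hom(X,Y)$ be an $H$-submodule. Let $W\subseteq X$ and $S\subseteq Y$ be $K$-submodules such that $X/W$ and $S$ have bounded dimension and $K'$ acts trivially on $X/W$. Denote by $\wt W$ the $H$-submodule generated by $W$.

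If the image of $\Omega$ in $\Hom(W,Y/S)$ has bounded length, then so has its image in $\Hom(\wt W,Y/S)$.
\end{lemma}

\begin{proof}
Fix a composition series $(Y_j)$ of the $H$-module $Y$. For any linear subspace $U\subseteq Y$, let its {\em width} $w(U)$ be the number of indices $j$ with $U\cap Y_j\neq U\cap Y_{j-1}$. The width is monotone and $H$-invariant. It satisfies $w(U+U')\leq w(U)+\dim U'$, and it equals $\ell(U)$ when $U$ is $K'$-stable.

Put $\Omega_0=\{\xi\in\Omega\;|\;\xi W\subseteq S\}$. Write $\Omega=\Omega_0\oplus\Omega_1\oplus\Omega_2$ as a $K$-module, where $K'$ acts trivially on $\Omega_1$ and has no non-zero invariants in $\Omega_2$. By hypothesis $\dim\Omega_1$ and $\ell(\Omega_2)$ are bounded.

Let $U$ be a simple submodule of $\Omega_2$, and $F$ a factor acting non-trivially on it. Then $UX^F\subseteq Y_F$, while $UX_F$ is a quotient of $U\otimes X_F$. By Lemma~\ref{lem:blocks}(3) and (4), $UX$ has bounded length, and hence so has $\Omega_2X$. For $a\in W$ we have
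\[
\Omega a\subseteq\Omega_2X+\Omega_1a+S,
\]
so $w(\Omega a)$ is bounded. The same bound holds for $\Omega(ha)=h(\Omega a)$, for all $h\in H$.

Write $X=W\oplus R$ as a $K$-module. Then $\wt W=W\oplus(\wt W\cap R)$. The space $\wt W\cap R$ has a basis $r_1,\ldots,r_e$, where $e$ is bounded and $r_j$ is the $R$-component of a vector $h_ja_j$ with $h_j\in H$ and $a_j\in W$. We have
\[
\Omega_0r_j\subseteq\Omega(h_ja_j)+S,
\]
so $\Omega_0r_j$ has bounded width. Since $K'$ fixes $r_j$, this space is a $K'$-module, and its length is bounded.

Finally, the image of $\Omega_0$ in $\Hom(\wt W,Y/S)$ is a subquotient of the $K'$-module $\bigoplus_j\Omega_0r_j$. The lemma follows, because $\ell(\Omega/\Omega_0)$ is bounded.
\end{proof}

\subsection{Windows}
A {\em window} is a pair of cuts $A^-\subseteq A^+$ such that $A^+/A^-$ has bounded length. It will be essential that the constant $\kappa$ in the next statement does not depend on this length.

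\begin{proposition}\label{prop:window}
For every window $A^-\subseteq A^+$ there exist $H$-stable subspaces $W\subseteq A^+$ and $C\supseteq A^-$ such that
\[
\dim A^+/W\leq2\kappa,\qquad\dim C/A^-\leq2\kappa,
\]
and $\m(W,C)$ has bounded length. We can take $W=E$ if $A^+=E$, and $C=0$ if $A^-=0$.
\end{proposition}

\begin{proof}
Write $E=A^-\oplus M\oplus B^+$ as a sum of blocks, with $A^+=A^-\oplus M$, and let $\pi$ be the projection onto $M$. Proposition~\ref{prop:cut} gives $W^\pm\subseteq A^\pm\subseteq C^\pm$. Write $C^\pm=A^\pm\oplus S^\pm$ with $S^-\subseteq M\oplus B^+$ and $S^+\subseteq B^+$, and put
\[
W_0=W^+\cap(W^-\oplus M),\qquad C_0=A^-\oplus\pi(S^-)\oplus S^+.
\]
The $K$-modules $A^+/W_0$ and $C_0/A^-$ have dimension at most $2\kappa$, and $K'$ acts trivially on them.

Suppose that $\xi\in\m$ satisfies $\xi W^-\subseteq C^-$, $\xi W^+\subseteq C^+$ and $\pi\xi|_M=0$. For $w\in W_0$ we then have $\xi w\in A^-\oplus M\oplus S^+$ and $\pi(\xi w)\in\pi(S^-)$. So $\xi W_0\subseteq C_0$. Consequently $\m(W_0,C_0)$ is a subquotient of
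\[
\m(W^-,C^-)\oplus\m(W^+,C^+)\oplus\End(M),
\]
and has bounded length.

Let $W\subseteq A^+$ be the $H$-submodule generated by $W_0$. Lemma~\ref{lem:stable}, applied to $\m(A^+,A^-)$ with $S=C_0/A^-$, shows that $\m(W,C_0)$ has bounded length.

We apply the lemma again, with $S=0$, to the transpose of $\m(W,A^-)$ and to the subspace $(E/C_0)^*\subseteq(E/A^-)^*$. The $H$-submodule generated by this subspace is $(E/C)^*$, where $C$ is $H$-stable and $A^-\subseteq C\subseteq C_0$. We conclude that $\m(W,C)$ has bounded length.

If $A^+=E$, then $\Hom(E/W,E/C)$ has bounded length, so we may replace $W$ by $E$. If $A^-=0$, then $\Hom(W,C)$ has bounded length, so we may replace $C$ by $0$.
\end{proof}

\section{Lowering the complexity}\label{s:lower}

\subsection{Rectangles}
Let $G_i$ be a classical factor and $W,C$ subspaces of $E$. In the linear case, the {\em rectangle} $\fr(W,C)$ is the image of $\Hom(E/C,W)$ under the projection $\mathfrak{gl}(E)\to\mathfrak{sl}(E)$ along the scalars. In the bilinear case it is the span $W\wedge C^\perp$ of the $w\wedge v$ with $w\in W$ and $v\in C^\perp$.

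\begin{lemma}\label{lem:rect}
Let $W$ and $C$ be $H$-stable, and suppose that $\fr=\fr(W,C)$ is a Lie subalgebra. Then $\h+\fr$ is the Lie algebra of a connected subgroup $H_1\supseteq H$, and $\ell_H(\h_1/\h)\leq\ell(\m(W,C))$.
\end{lemma}

\begin{proof}
The space $\fr$ is spanned by projections of operators of rank one, or by elements $w\wedge v$. Each of these is nilpotent, or is a multiple of a semisimple element with rational eigenvalues. Thus $\fr$ is generated by algebraic subalgebras, and is algebraic (see \cite[\S7]{Bo91}). It is normalized by $H$, which gives $H_1$.

The module $\h_1/\h\cong\fr/(\fr\cap\h)$ is dual to the image of $\m$ in $\fr^*$. The map $\m\to\fr^*$ factors through $\m(W,C)$; in the bilinear case this follows from \eqref{eq:wedge}.
\end{proof}

\begin{proposition}\label{prop:step}
Suppose $c>0$. There exist a connected subgroup $H_1\supseteq H$ and a simple factor $G_i$ such that $c(G/H_1)<c$, the length $\ell_H(\h_1/\h)$ is bounded, and one of the following holds:
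\begin{enumerate}
\item $G_i$ is exceptional and $\h_1=\h+\g_i$;
\item $G_i$ is classical, $\h_1=\h+\fr(W,C)$ for $H$-stable subspaces $W,C\subseteq E$, and $\ell_H(E)-\ell_{H_1}(E)$ is bounded.
\end{enumerate}
\end{proposition}

The rest of this section is devoted to the proof. By Lemma~\ref{lem:free} there is a free root $\alpha$ for $H$, belonging to some $G_i$. To lower the complexity it suffices to arrange that $\alpha$ is not free for $H_1$.

If $G_i$ is exceptional we take $H_1=HG_i$, and $\dim H_1/H\leq248$. Otherwise write $\alpha=\alpha_k$ in the numbering of Bourbaki, and let $\kappa$ be as in Proposition~\ref{prop:cut}. There are three cases.

\subsection{The linear case}
Put $n=\dim E$. Let $A^-$ be the largest cut of dimension at most $n-k-2\kappa$, or $0$ if there is none. Let $A^+$ be the smallest cut of dimension at least $n-k+2\kappa$, or $E$ if there is none. Then $\ell(A^+/A^-)\leq4\kappa+1$, and Proposition~\ref{prop:window} gives $W$ and $C$ with
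\[
\dim C\leq n-k\leq\dim W.
\]
The rectangle $\fr(W,C)$ is a subalgebra; let $H_1$ be given by Lemma~\ref{lem:rect}. The terms $A_j$ contained in $A^-$ or containing $A^+$ remain stable under $H_1$. So $\ell_H(E)-\ell_{H_1}(E)$ is bounded.

Let $\fb$ correspond to a general complete flag $(\Lambda_j)$ of $E$. By the above inequalities there exist $w\in W\cap\Lambda_{k+1}$ with $w\notin\Lambda_k$, and $\eta\in E^*$ vanishing on $C+\Lambda_{k-1}$ but not on $\Lambda_k$. The operator $w\otimes\eta$ preserves $\Lambda_j$ for all $j\neq k$, and does not preserve $\Lambda_k$. Its projection to $\mathfrak{sl}(E)$ lies in $\h_1\cap\p_\alpha$ and not in $\fb$. Hence $\alpha$ is not free for $H_1$.

\subsection{The bilinear case, far from the center}\label{s:far}
Let $l$ be the rank of $G_i$. In this subsection and the next, $\fb$ corresponds to a general isotropic flag $\Lambda_1\subset\ldots\subset\Lambda_l$. We will use the following fact:
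\begin{itemize}
\item[$(**)$] for a fixed subspace $D\subseteq E$ and $j<l$, the pairing between $D$ and $\Lambda_j$ has rank $\min(j,\dim D)$.
\end{itemize}
To see this, shrink $D$ so that $\dim D\leq j$. By Witt's theorem, $D$ is complementary to a maximal isotropic subspace in some non-degenerate subspace of dimension $2\dim D$. So the stated rank is attained for some isotropic subspace of dimension $j$, and hence for a general one.

Suppose that some isotropic cut has dimension at least $k+4\kappa$; in particular $k\leq l-4$. Let $A^+$ be the smallest such cut. Let $A^-$ be the largest cut of dimension at most $k-2\kappa$, or $0$ if there is none. This is a window, and Proposition~\ref{prop:window} gives $W$ and $C$ with $\dim C\leq k$ and $\dim W\geq k+2\kappa$.

Since $W$ is orthogonal to $A^-$, the subspace $W\cap C^\perp$ has codimension at most $2\kappa$ in $W$. We replace $W$ by it. Now $\m(W,C)$ still has bounded length, $W$ is isotropic, and
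\[
W\subseteq C^\perp,\qquad\dim C\leq k\leq\dim W.
\]
The elements of $\fr(W,C)$ preserve $W$ and $C^\perp$, so this rectangle is a subalgebra by \eqref{eq:wedge}. Let $H_1$ be given by Lemma~\ref{lem:rect}.

The rectangle kills $A^-$ and maps $(A^+)^\perp$ into $A^+$. So $H_1$ preserves the terms $A_j$ contained in $A^-$, their orthogonals, and the terms between $A^+$ and $(A^+)^\perp$. Thus $\ell_H(E)-\ell_{H_1}(E)$ is bounded.

By $(**)$ there exist
\[
v\in(C^\perp\cap\Lambda_{k+1})\smallsetminus\Lambda_k,\qquad w\in(W\cap\Lambda_{k-1}^\perp)\smallsetminus\Lambda_k^\perp.
\]
On $\Lambda_l$ the element $w\wedge v\in\h_1$ acts by $z\mapsto-\varepsilon(w,z)v$. It preserves $\Lambda_j$ for $j\neq k$ and does not preserve $\Lambda_k$. Hence $\alpha$ is not free for $H_1$.

\subsection{The bilinear case, near the center}
Suppose that all isotropic cuts have dimension less than $k+4\kappa$. Put $j=\max(k-2,0)$. Let $A^-$ be the largest cut of dimension at most $j-4\kappa$, or $0$ if there is none, and put $A^+=(A^-)^\perp$. At most $8\kappa+2$ isotropic cuts strictly contain $A^-$. Together with Lemma~\ref{lem:blocks}(1), this shows that $A^-\subseteq A^+$ is a window.

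Take $W$ and $C$ from Proposition~\ref{prop:window}, and put $D=W\cap C^\perp$. If $A^-=0$ then $D=E$. Otherwise $\dim E/D\leq\dim A^-+4\kappa$. In both cases $\dim D^\perp\leq j$.

The module $\m(D,D^\perp)$ is a quotient of $\m(W,C)$, and $\fr(D,D^\perp)=D\wedge D$ is a subalgebra. Let $H_1$ be the subgroup attached to it by Lemma~\ref{lem:rect}. Since $D\wedge D$ kills $A^-$, the terms of the composition series contained in $A^-$ and their orthogonals remain stable. So $\ell_H(E)-\ell_{H_1}(E)$ is bounded.

By $(**)$ applied to $D^\perp$, we have $D+\Lambda_j=E$. Therefore $D'=D\cap\Lambda_j^\perp$ maps onto $\Lambda_j^\perp/\Lambda_j$. The subalgebra $D'\wedge D'\subseteq\h_1$ kills $\Lambda_j$ and maps onto the full orthogonal or symplectic Lie algebra of $\Lambda_j^\perp/\Lambda_j$. As $j\leq l-2$, the simple roots of the latter are $\alpha_{j+1},\ldots,\alpha_l$, and they include $\alpha_k$. So $\h_1\cap\p_\alpha\not\subseteq\fb$.

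This completes the proof of Proposition~\ref{prop:step}.

\section{Proof of the main result}\label{s:end}

\subsection{The spherical subgroup}
Applying Proposition~\ref{prop:step} repeatedly, we obtain connected subgroups
\[
H=H_0\subset H_1\subset\ldots\subset H_e=\wt H,\qquad e\leq c,
\]
with $\wt H$ spherical. All of them have complexity at most $c$, so the bounds of the proposition hold at every step with the same $c$. In particular $\ell_{H_j}(\h_{j+1}/\h_j)$ is bounded. We claim that $\ell_H(\h_{j+1}/\h_j)$ is bounded too.

This is clear for a step in an exceptional factor. Consider a step in a classical factor with natural module $E$. Each earlier step changed the length of $E$ by a bounded amount, or not at all. So $\ell_H(E)-\ell_{H_j}(E)$ is bounded, and every $H_j$-composition factor of $E$ has bounded length over $H$.

Every $H_j$-composition factor of $\h_{j+1}/\h_j$ is a subquotient of $\Hom(U,U')$, for two $H_j$-composition factors $U,U'$ of $E$. By Lemma~\ref{lem:blocks}(4), applied to $H$, it has bounded length over $H$. This proves the claim, and therefore
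\begin{equation}\label{eq:colength}
\ell_H(\wt\h/\h)\ \text{ is bounded.}
\end{equation}

\subsection{The normal subgroup}
Let $N$ be the identity component of $\bigcap_{g\in\wt H}gHg^{-1}$. Then $\n$ is the largest $\wt\h$-stable subspace of $\h$. Fix a non-degenerate invariant symmetric form on $\g$. With respect to it, $\n^\perp$ is the $\wt\h$-module generated by $\h^\perp$. We must bound the length of $\n^\perp/\wt\h^\perp$, which is dual to $\wt\h/\n$.

As before, $K$ is the Levi subgroup of $H$. The rectangles used in the construction are defined by $K$-stable subspaces. So each of them is a sum of $K$-submodules coming from $U\otimes U'$, with $U\subseteq E$ and $U'\subseteq E^*$ simple, or of the form $U\wedge U'$, with $U,U'\subseteq E$ simple. By \eqref{eq:colength}, we can write
\[
\wt\h=\h+\ft,
\]
where $\ft$ is the sum of boundedly many such submodules and of boundedly many exceptional factors $\g_i$. Let $M$ be a $K$-stable complement to $\wt\h^\perp$ in $\h^\perp$. It has bounded length.

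Consider a classical factor $\g_i$ that contributes to $\ft$. There are $K$-submodules $I,J\subseteq E$, with $\ell(I)$ and $\ell(E/J)$ bounded, such that $\ft\cap\g_i$ lies in $\Hom(E/J,I)$ up to scalar operators. Let $M_i\subseteq\End(E)$ be the projection of $M$ to $\g_i$, and put
\[
I'=I+M_iI,\qquad J'=\{v\in J\;|\;M_iv\subseteq J\}.
\]
The module $M_iI$ is a quotient of $M_i\otimes I$, and $J/J'$ embeds in $\Hom(M_i,E/J)$. By Lemma~\ref{lem:blocks}(4), $\ell(I')$ and $\ell(E/J')$ are bounded. So the $K$-module
\[
M_i^+=\g_i\cap\Hom(E/J',I')
\]
has bounded length. Let $x\in\Hom(E/J,I)$ and $\xi\in M_i+M_i^+$. Both $x\xi$ and $\xi x$ kill $J'$ and have image in $I'$. Hence $[\ft\cap\g_i,\,M+M_i^+]\subseteq M_i^+$.

For an exceptional factor contributing to $\ft$, put $M_i^+=\g_i$. Then
\[
\wt\h^\perp+M+\sum_iM_i^+
\]
is stable under $\ft$ and contains $\h^\perp$. Since $\h^\perp$ is $\h$-stable, the Poincar\'e--Birkhoff--Witt theorem shows that $\n^\perp$ is obtained from $\h^\perp$ by repeated application of elements of $\ft$. So $\n^\perp$ is contained in the displayed space, and
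\[
\ell_H(\wt\h/\n)\leq\ell(M)+\sum_i\ell(M_i^+)
\]
is bounded. Theorem~\ref{thm:main} is proved.

\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
For general $\fb$ we have $\g=\wt\h+\fb$, so $c\leq\dim\wt H/H$. By Lemma~\ref{lem:blocks}(2), every block has dimension at most $\max(d,2s(H)+1)$. Hence every $H$-composition factor of $\g$ has dimension at most $\max(248,d^2,(2s(H)+1)^2)$. The last inequality now follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:var}]
Let $\Bbbk$ be an algebraic closure of $\C(X)^G$, and $e$ its transcendence degree over $\C$. By Rosenlicht's theorem, the geometric generic fiber of a rational quotient of $X$ by $G$ is a homogeneous space of $G_\Bbbk$. Its complexity is $c-e$. Let $H\subseteq G_\Bbbk$ be the identity component of a stabilizer.

The field $\Bbbk$ is abstractly isomorphic to $\C$, so Corollary~\ref{cor:dim} applies over $\Bbbk$. It gives a spherical subgroup $\wt H\supseteq H$ with $\dim\wt H/H\leq f_1(c)(s+1)^2$.

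By \cite{Lu01,Lo09,BP16}, conjugacy classes of spherical subgroups correspond bijectively to homogeneous spherical data, which depend only on the root datum of $G$. So $\wt H$ is conjugate to the base change of a spherical subgroup defined over $\C$. Let $Y$ be the corresponding homogeneous space of $G$.

The finite covering of the geometric generic fiber by $G_\Bbbk/H$ and the map $G_\Bbbk/H\to Y_\Bbbk$ are defined over a finite extension of $\C(X)^G$. Spreading them out gives $X'$ and the two rational maps. Finally,
\[
\dim X-\dim Y=e+\dim\wt H/H\leq c+f_1(c)(s+1)^2.\qedhere
\]
\end{proof}

Two questions remain open. The first is whether $f$ can be taken linear. The second is whether $\wt H$ can always be chosen so that the ranks of $G/H$ and $G/\wt H$ differ by an amount depending only on $c$. Corollary~\ref{cor:dim} gives this when $s(H)$ is bounded.

\end{document}
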